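\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb}

\theoremstyle{plain}
\newtheorem{Thm}{Theorem}
\newtheorem{Prop}{Proposition}[section]
\newtheorem{Cor}{Corollary}[section]
\newtheorem{lem}{Lemma}[section]
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\e}{\varepsilon}
\newcommand{\av}[2]{\langle #1\rangle_{#2}}
\DeclareMathOperator{\capa}{Cap}
\DeclareMathOperator{\diam}{diam}

\begin{document}

\begin{center}
{\bf The dimension of the limit aggregate\\ in diffusion-limited aggregation with long jumps}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\vskip6mm
\noindent
{\it running head}: Dimension of the limit aggregate

\vskip2mm
\noindent
{\it key words}: diffusion-limited aggregation; random walk killed on a finite set; long jump; third moment; limit aggregate; mass dimension.

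\vskip6mm

\begin{abstract}
Consider diffusion-limited aggregation on $\Z^d$ driven by a symmetric random walk whose step law is comparable to $|x|^{-d-\alpha}$. Let $N(R)$ be the number of sites within distance $R$ of the origin that are ever occupied. For $d=1$ and $\alpha<2$, Amir, Angel, Benjamini and Kozma asked whether $N(R)$ has the order suggested by the growth of the diameter, and whether the aggregate can fill the line. We prove that $N(R)=R^{1/2+o(1)}$ almost surely if $1/2\le\alpha\le2$. If $\alpha<1/2$, then $\limsup \log N(R)/\log R=1-\alpha$, and the suggested relation is false. More generally, in every dimension and for every $\alpha<\max\{d,3\}$, this upper limit equals $\max\{\theta,(\alpha+\theta)/2\}$, where $\theta=d-\min\{\alpha,2\}$; it is a limit when $\alpha\ge\theta$. For planar walks with $2<\alpha<3$, which have finite variance, the dimension is thus $\alpha/2$. The limit aggregate has density zero whenever $\alpha<d+2$.
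\end{abstract}

\section{Introduction}

Let $S_n$, $n=0,1,2,\ldots$, be a random walk on $\Z^d$, $d\ge1$, with $S_0=0$ and step law $p$. We assume throughout that for some $\alpha>0$
\begin{equation}\label{hyp}
p(x)=p(-x),\qquad p(x)\asymp |x|^{-d-\alpha}\quad\mbox{for all sufficiently large } |x|.
\end{equation}
Here $|x|$ is the maximum norm, and $\asymp$ says that the ratio of the two sides stays between two positive constants. Diffusion-limited aggregation (DLA), introduced by Witten and Sander \cite{WS}, starts from $A_1=\{0\}$. A copy of the walk comes in from infinity, and the last site it visits before hitting $A_n$ is added to form $A_{n+1}$. We study the limit aggregate $A_\infty=\bigcup_n A_n$ through the numbers
$$N(R)=\#\{x\in A_\infty: |x|\le R\}.$$

For $d=1$ and $p(x)\sim c|x|^{-1-\alpha}$, Amir, Angel, Benjamini and Kozma \cite{AABK} show that $\diam A_n=n^{\beta+o(1)}$, where $\beta=1$ for $\alpha>3$, $\beta=2/(\alpha-1)$ for $2<\alpha\le3$ and $\beta=2$ for $1<\alpha<2$. For $\alpha<1$ they predict $\beta=2\vee\alpha^{-1}$. Amir, Angel and Kozma \cite{AAK} prove the corresponding lower bound, and the upper bound for $\alpha<1/3$. If late particles seldom reach the old part of the aggregate, one should have
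\begin{equation}\label{quest}
N(R)=R^{1/\beta+o(1)}.
\end{equation}
Amir \cite{A} proves this for $2<\alpha<3$ and for $\alpha>3$. Both \cite{AABK} and \cite{A} leave the validity of (\ref{quest}) open for $0<\alpha<2$. They also ask whether $A_\infty=\Z$ is possible in that range, as it is for a certain walk without moments of any positive order.

We answer both questions for the walks (\ref{hyp}). For $1/2\le\alpha\le2$, relation (\ref{quest}) holds with $\beta=2$. For $\alpha<1/2$ it fails: the upper growth exponent of $N(R)$ is $1-\alpha$, whereas (\ref{quest}) would make it at most $\alpha$. In all these cases $A_\infty$ has density zero. The method works on $\Z^d$ as well. There it gives the exponent for all $\alpha<d\vee3$, a range that includes walks of finite variance in every dimension.

A related decomposition appears in work of Uchiyama \cite{U}. He considers a walk on $\Z$ that must get past a finite set without touching it, and he isolates the step by which this is done. The weight of a passage is then a product of three factors: the occupation of a site by the killed walk, the probability of a jump from that site, and the weight of the rest of the path. When the third moment is infinite, long jumps carry the total weight. The attachment of a particle in DLA has the same form, without the third factor. We use the attachment formula to bound the occupation. A cube can receive its first particle only once, so a lower bound on the probability of a long jump limits the number of visits that all particles together pay to the cube beforehand. This leads to a recursion over scales (Proposition \ref{prop}), on which all the results rest. No theorem of \cite{U} is needed.

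Other earlier ideas enter as follows. The importance of long jumps for DLA, and the view of a distant particle as the seed of a new aggregate, come from \cite{AABK} and \cite{AAK}. The total number of visits is the analogue of the odometer of internal aggregation \cite{LP}. The recursion resembles the one for distances in long-range percolation \cite{Bi}, and Lemmas \ref{lem1} and \ref{lem2} follow a classical route to the weak Harnack inequality \cite{FS}. For the lower bounds we count lines of descent as Kesten does \cite{K}, and in the plane we use increments of capacity as Losev and Smirnov do \cite{LS}. See \cite{DJ} for recent work on the nearest-neighbour model. For $d\ge2$ we know of no earlier determination of the dimension of $A_\infty$ for any symmetric walk.

\section{Statements of results}

We define the process first and then give the theorems. Put
\begin{equation}\label{par}
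\gamma=\alpha\wedge2,\qquad \theta=d-\gamma,\qquad \kappa=\frac{\alpha-\theta}{2},\qquad D=\frac{\alpha+\theta}{2}.
\end{equation}
Thus $D=\theta+\kappa=\alpha-\kappa\ge d/2$. The walk is transient if and only if $\theta>0$. We write $S^x_n=x+S_n$, $B(y,R)=\{x:|x-y|\le R\}$ and $B(R)=B(0,R)$. The letters $C,c,b$ stand for positive constants that depend on $p$ only; $C$ and $c$ may change from place to place.

\vskip2mm
{\bf The aggregate.} Let $A\subset\Z^d$ be finite and non-empty. If the walk is transient, put
$$u_A(x)=P[S^x_n\notin A\mbox{ for all }n\ge0],\qquad \capa(A)=\sum_{y\in A}p*u_A(y),$$
and $g_A=u_A/\capa(A)$. If it is recurrent, let $G_A(z,x)$ be the expected number of visits of $S^z$ to $x$ strictly before it enters $A$, and put
$$g_A(x)=\lim_{|z|\to\infty}\tfrac12\big[G_A(z,x)+G_A(-z,x)\big].$$
The limit exists \cite[Sections 14 and 30]{S}. In both cases (see Appendix (C))
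\begin{equation}\label{g}
g_A\ge0,\qquad g_A=0\mbox{ on }A,\qquad p*g_A=g_A\mbox{ off }A,\qquad \sum_{y\in A}p*g_A(y)=1.
\end{equation}

Given the past and $A_n=A$, choose a pair $(x,y)$ with $x\notin A$ and $y\in A$ with probability
\begin{equation}\label{glue}
g_A(x)\,p(y-x),
\end{equation}
and set $x_{n+1}=x$ and $A_{n+1}=A\cup\{x\}$. We call $y$ the {\it parent} of $x$, $x$ a {\it child} of $y$, and the pair an {\it edge} of length $|x-y|$. Unless stated otherwise, $A_1=\{x_1\}=\{0\}$. For $d=1$, (\ref{glue}) is the gluing measure of \cite{AABK} and \cite{AAK}.

\vskip2mm
{\bf The size of the limit aggregate.} For $R\ge1$ let $\Lambda(R)=1+\log R$ if $\alpha=2$, and $\Lambda(R)=1$ otherwise. With a constant $b$ that is fixed in Section 4.1, put
\begin{equation}\label{w}
w(R)=\begin{cases}R^{\kappa}&\mbox{if }\alpha>\theta,\\
\exp(b\sqrt{\log R}\,)&\mbox{if }\alpha=\theta,\\
(1+\log R)^b&\mbox{if }\alpha<\theta.\end{cases}
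\end{equation}

\begin{Thm}\label{thm1}
For all $d\ge1$ and $\alpha>0$,
$$E\,N(R)\le C R^{\theta}w(R)\Lambda(R)\qquad(R\ge1),$$
and $\limsup_{R\to\infty}\log N(R)/\log R\le D\vee\theta$ a.s. In particular $A_\infty$ has density zero a.s.\ if $\alpha<d+2$.
\end{Thm}

\begin{Thm}\label{thm2}
Let $\theta<\alpha<d\vee3$. Then a.s., for all large $R$,
$$R^D(\log R)^{-C}\le N(R)\le R^D(\log R)^{C}.$$
If $d=1$, then moreover $P[N(R)<\e R^D]\le C\e$ for all $\e>0$ and $R\ge1$.
\end{Thm}

\begin{Thm}\label{thm3}
Let $\alpha\le\theta$. Then a.s.\ $N(R)>R^\theta(\log R)^{-2}$ for some arbitrarily large values of $R$, and
$$\alpha\le\liminf_{R\to\infty}\frac{\log N(R)}{\log R}\le\limsup_{R\to\infty}\frac{\log N(R)}{\log R}=\theta .$$
\end{Thm}

The upper mass dimension of $A_\infty$ is therefore a.s.
$$\limsup_{R\to\infty}\frac{\log N(R)}{\log R}=
\begin{cases}\max\{d-\alpha,\ d/2\}&(0<\alpha\le2),\\[1mm]
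\max\{d-2,\ (d+\alpha-2)/2\}&(2\le\alpha<d\vee3).\end{cases}$$
On the line the three theorems give the following answer to the questions of \cite{AABK} and \cite{A}.

\begin{Cor}\label{cor}
Let $d=1$ and $0<\alpha<2$. Then $A_\infty$ has density zero a.s., and the following hold.

{\rm (a)} If $\alpha\ge1/2$, then $N(R)=R^{1/2+o(1)}$ a.s. If $\alpha>1/2$, then also $E\,N(R)\asymp\sqrt R$, and the variables $N(R)/\sqrt R$, $R\ge1$, are tight in $(0,\infty)$.

{\rm (b)} If $\alpha<1/2$, then $\limsup\log N(R)/\log R=1-\alpha$ a.s. Hence (\ref{quest}) is false for every $\beta\ge1/\alpha$.
\end{Cor}

{\sc Remark 1.} For $d=1$ the threshold $d+2=3$ in Theorem \ref{thm1} cannot be raised, since $A_\infty$ has positive density if $\alpha>3$ \cite{A}. For $d=1$ and $2<\alpha<3$, Theorems \ref{thm1} and \ref{thm2} replace the factor $R^{o(1)}$ in Amir's theorem by a power of $\log R$ almost surely, and by constants in mean and in probability.

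\vskip2mm
{\sc Remark 2.} For $\alpha<\theta$ we identify the upper limit of $\log N(R)/\log R$, which suffices to disprove (\ref{quest}), but we do not prove that the limit exists. For $\alpha\ge d\vee3$ we give an upper bound only. Nothing is claimed for walks of bounded range.

\vskip2mm
The two exponents have a simple heuristic explanation. Suppose that $M$ particles have been attached in a cube of side $R$. On their way they have paid about $MR^{-\theta}$ visits to each site of the cube. At each visit the chance of a direct jump onto one of the attached particles is about $MR^{-d-\alpha}$. So about $M^2R^{-\theta-\alpha}$ edges of length comparable to $R$ have been formed. Once $M$ exceeds $R^D$, new seeds appear all over the cube, and their offspring shield it from later particles. However, a set with far fewer than $R^\theta$ points cannot shield the cube. Growth inside it should thus stop when $M$ is about $R^{D\vee\theta}$.

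Section 3 contains estimates of $g_A$ that hold for every finite set $A$. The recursion and Theorem \ref{thm1} are proved in Section 4.1, and Theorems \ref{thm2} and \ref{thm3} in Sections 4.2 and 4.3. Some standard facts on the walk are verified in the Appendix.

\section{Preliminary Results}

A cube of side $R\in\{1,2,\ldots\}$ is a translate of $\{1,\ldots,R\}^d$. The average of a function $g$ over a cube $Q$ is written $\av{g}{Q}$. By (\ref{glue}), the probability that the next particle is placed in a set $E$ is
\begin{equation}\label{q}
q_A(E)=\sum_{x\in E}g_A(x)\sum_{y\in A}p(y-x).
\end{equation}

Let $p^n(x)=P[S_n=x]$ and $\psi(R)=R^{-\gamma}\Lambda(R)$. Then
\begin{equation}\label{psi}
(r/R)^{\gamma}\le\psi(R)/\psi(r)\le(r/R)^{\gamma/2}\qquad(1\le r\le R).
\end{equation}
Define $\lambda_n\ge1$ by $n\psi(\lambda_n)=1$, so that $\lambda_n\ge n^{1/\gamma}$ and $\lambda_{2n}\asymp\lambda_n$. We use four groups of standard facts. Their sources are given in brackets.

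\vskip2mm
{\bf P0} [Appendix (A)]. {\it For $\ell>0$ and $R,n\ge1$,}
$$P[|S_1|>\ell]\le C\ell^{-\alpha},\qquad E[(|S_1|/R)^2\wedge1]\le C\psi(R),$$
$$P\big[\max_{k\le n}|S_k|>R\big]\le Cn\psi(R).$$

{\bf P1} [Appendix (A)]. {\it For $n\ge1$ we have $p^n(x)\le C\lambda_n^{-d}$ for all $x$. There is $c_1\in(0,1)$ such that $p^{2n}(x)\ge c\lambda_n^{-d}$ for $|x|\le c_1\lambda_n$.}

\vskip2mm
{\bf P2} [Section 25 of \cite{S}, Appendix (B)]. {\it Let $\theta>0$ and $G=\sum_{n\ge0}p^n$. Then}
$$1-u_A(x)=\sum_{y\in A}G(y-x)\,p*u_A(y),\qquad G(x)\le C(1+|x|)^{-\theta}.$$

{\bf P3} [Sections 11 to 14 of \cite{S}, Appendix (A)]. {\it Let $d=2$ and $\alpha\ge2$, and let $a$ be the potential kernel. Then $a$ is even, $0\le a(x)\le C\log(2+|x|)$, and $G_{\{0\}}(x,x)=2a(x)$. The hitting distribution of $A$ for $S^z$ tends to a probability $H_A$ as $|z|\to\infty$. For some number $k_A$,}
$$g_A(x)=\sum_{y\in A}a(x-y)H_A(y)-k_A\qquad(x\in\Z^d).$$

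\begin{lem}\label{lem1}
There is a constant $K\ge1$ with the following property. For a cube $Q$ of side $R$, let $Q^*$ be the set of sites within distance $KR$ of $Q$. Then for some positive integer $m\le CR^\gamma$,
$$P[S^x_m=y,\ S^x_k\in Q^*\mbox{ for all }k\le m]\ge cR^{-d}\qquad(x,y\in Q).$$
\end{lem}

\begin{proof}
Let $n$ be the least integer with $c_1\lambda_n\ge R$, and put $m=2n$. Then $\lambda_n\asymp R$ and $n\le C/\psi(R)\le CR^\gamma$. By {\bf P1}, $p^m(y-x)\ge cR^{-d}$ for $x,y\in Q$.

A path from $x$ to $y$ that leaves $Q^*$ does so during its first $n$ steps or its last $n$ steps. Reversing time in the second case, we see that such paths have total probability at most
$$2P\big[\max_{k\le n}|S_k|>KR\big]\sup_zp^n(z)\le Cn\psi(KR)R^{-d}\le CK^{-\gamma/2}R^{-d},$$
with $C$ independent of $K$. It remains to take $K$ large.
\end{proof}

The next lemma says that $g_A$ can be much smaller on a part of a cube than on the whole cube only if the next particle has a good chance of being placed nearby. It is essential that $C_0$ does not depend on $R/r$.

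\begin{lem}\label{lem2}
There are constants $C_0$ and $C$ such that for all $A$ and all cubes $Q'\subset Q$, of sides $r$ and $R$ respectively,
$$\av{g_A}{Q}\le C_0\av{g_A}{Q'}+CR^\gamma r^{-d}\,q_A(Q^*).$$
\end{lem}

\begin{proof}
Let $\Pi$ be the matrix $(p(y-x))_{x,y\in Q^*}$, and let $g$ be the restriction of $g_A$ to $Q^*$. Put $f=\Pi g$ on $A\cap Q^*$ and $f=0$ on $Q^*\setminus A$. By (\ref{g}) we have $\Pi g\le g+f$ on $Q^*$. By (\ref{q}) we have $\sum_yf(y)\le q_A(Q^*)$. Iteration of the first inequality gives
$$\Pi^mg\le g+\sum_{k=0}^{m-1}\Pi^kf .$$
Take $m$ from Lemma \ref{lem1}. At every point of $Q'$ the left side is then at least $c\av{g_A}{Q}$. The column sums of $\Pi^k$ are at most one, so $\av{\Pi^kf}{Q'}\le r^{-d}q_A(Q^*)$. Averaging over $Q'$ proves the lemma.
\end{proof}

\begin{lem}\label{lem3}
For all $A$, $z\in\Z^d$ and $R\ge1$,
$$q_A(B(z,R))\le CR^\theta\Lambda(R)\sum_{j\ge0}2^{-j\alpha}\av{g_A}{B(z,2^jR)}.$$
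\end{lem}

\begin{proof}
We may take $z=0$. By {\bf P0}, the parents $y\notin B(2R)$ contribute at most $CR^{d-\alpha}\av{g_A}{B(R)}$ to (\ref{q}), and $d-\alpha\le\theta$.

For the other parents, fix a smooth function $\phi_1\ge0$ that equals $1$ on $[-2,2]^d$ and vanishes off $[-3,3]^d$. Put $\phi(x)=\phi_1(x/R)$. The function $p*g_A-g_A$ is non-negative and equals $p*g_A$ on $A$. Hence the parents in $B(2R)$ contribute at most
$$\sum_y\phi(y)\,(p*g_A-g_A)(y)=\sum_xg_A(x)\,(p*\phi-\phi)(x).$$
By Taylor's formula, the symmetry of $p$ and {\bf P0}, we have $|p*\phi-\phi|\le C\psi(R)$. For $|x|>6R$ we also have $p*\phi(x)\le CR^d|x|^{-d-\alpha}$. Since $R^{-\alpha}\le\psi(R)$, it follows that
$$(p*\phi-\phi)(x)\le C\psi(R)(1+|x|/R)^{-d-\alpha}\qquad(x\in\Z^d).$$
Now sum over dyadic shells and use $R^d\psi(R)=R^\theta\Lambda(R)$.
\end{proof}

\begin{lem}\label{lem4}
{\rm (a)} If $\theta>0$, then for all $A$ and $R\ge1$,
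$$1/\capa(A)\le\av{g_A}{B(R)}+CR^{-\theta}.$$

{\rm (b)} If $d=2$ and $\alpha\ge2$, then
$$\sum_{k<n}g_{A_k}(x_{k+1})^2\le C\log^2(2+\diam A_n).$$
\end{lem}

\begin{proof}
(a) Since $0<\theta<d$, the bound on $G$ in {\bf P2} gives $\av{G(y-\cdot)}{B(R)}\le CR^{-\theta}$ for all $y$. So $1-\av{u_A}{B(R)}\le CR^{-\theta}\capa(A)$. Divide by $\capa(A)$.

(b) Let $0\in A$, $x\notin A$ and $A'=A\cup\{x\}$. Integrate the formula of {\bf P3} against $H_{A'}$. Since $g_A$ and $g_{A'}$ both vanish on $A$, and $a$ is even, we get
$$H_{A'}(x)g_A(x)=k_{A'}-k_A .$$
The strong Markov property at the entrance into $A'$ gives $g_A(x)=H_{A'}(x)G_A(x,x)\le2a(x)H_{A'}(x)$. Therefore
$$g_A(x)^2\le2a(x)(k_{A'}-k_A).$$
Sum this along the aggregate. The increments of $k_A$ are non-negative, $k_{\{0\}}=0$, and $k_{A_n}\le\max_{y\in A_n}a(y)$ because $g_{A_n}(0)=0$.
\end{proof}

\section{Proofs of Theorems}

Let $E_A$ denote expectation for the process started from $A_1=A$. Let $\F_n$ be generated by the particles and edges up to step $n$.

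\subsection{Visits to an occupied cube and proof of Theorem \ref{thm1}}

Define
$$V(R)=\sup E_A\sum_{n\ge1}\av{g_{A_n}}{Q},$$
where the supremum is over all cubes $Q$ of side $R$ and all finite sets $A$ that meet $Q$. Since $g_A$ vanishes on $A$, we have $V(1)=0$.

\begin{Prop}\label{prop}
Let $C_1=C_0+1$. If $r$ divides $R$, then
\begin{equation}\label{rec}
V(R)\le C_1V(r)+C(R/r)^dR^{\kappa}.
\end{equation}
Consequently, for a suitable $b$ in (\ref{w}), $V(R)\le Cw(R)$ for all $R$.
\end{Prop}

\begin{proof}
By (\ref{hyp}), $p(x)\ge c|x|^{-d-\alpha}$ outside a finite set containing the origin. Let $M_0$ be the size of that set, and put $M=\lceil2M_0R^D\rceil$. Let $A$ meet the cube $Q$ of side $R$, and partition $Q$ into cubes of side $r$. We split the sum defining $V(R)$ at the stopping time
$$\tau=\inf\{n\ge1:\#(A_n\cap Q^*)\ge M\}\le\infty .$$

{\it Before $\tau$.} At most $M$ indices $n<\tau$ satisfy $x_{n+1}\in Q^*$. Hence $E_A\sum_{n<\tau}q_{A_n}(Q^*)\le M$. Apply Lemma \ref{lem2} with a cube $Q'$ of the partition that meets $A$. Since $\gamma+D=d+\kappa$, we obtain
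\begin{equation}\label{before}
E_A\sum_{n<\tau}\av{g_{A_n}}{Q}\le C_0V(r)+CR^\gamma r^{-d}M\le C_0V(r)+C(R/r)^dR^\kappa .
\end{equation}

{\it From $\tau$ on.} Let $n\ge\tau$ and $x\in Q$. At least $M-M_0\ge M/2$ sites $y\in A_n\cap Q^*$ satisfy $p(y-x)\ge cR^{-d-\alpha}$. By (\ref{q}), every cube $Q''$ of the partition therefore satisfies
\begin{equation}\label{jump}
q_{A_n}(Q'')\ge cMR^{-d-\alpha}r^d\av{g_{A_n}}{Q''}\qquad(n\ge\tau).
\end{equation}
Let $\sigma=\inf\{n\ge\tau:A_n\cap Q''\ne\emptyset\}\le\infty$. At most one index $n\in[\tau,\sigma)$ satisfies $x_{n+1}\in Q''$, so
$$E_A\sum_{\tau\le n<\sigma}q_{A_n}(Q'')\le1 .$$
We use (\ref{jump}) for $\tau\le n<\sigma$ and the strong Markov property for $n\ge\sigma$. This gives
$$E_A\sum_{n\ge\tau}\av{g_{A_n}}{Q''}\le C(R/r)^d\frac{R^\alpha}{M}+V(r)\le C(R/r)^dR^\kappa+V(r).$$
Averaging over $Q''$ and adding (\ref{before}) proves (\ref{rec}).

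{\it Iteration.} Put $V_m=V(2^m)$. Then $V_0=0$ and
$$V_m\le C_1V_{m-j}+C2^{jd+m\kappa}\qquad(1\le j\le m).$$
The choice $j=m$ shows that every $V_m$ is finite.

If $\kappa>0$, fix $j$ with $C_12^{-j\kappa}\le1/2$. Then $2^{-m\kappa}V_m\le\frac12 2^{-(m-j)\kappa}V_{m-j}+C$ for $m\ge j$, so $V_m\le C2^{m\kappa}$.

If $\kappa=0$, put $j=\lceil\sqrt m\,\rceil$ and descend from $m$ to $0$ in at most $j$ steps of size at most $j$. This gives $V_m\le CjC_1^j2^{jd}\le e^{C\sqrt m}$.

If $\kappa<0$, take $j=\lfloor m|\kappa|/d\rfloor$, noting that $|\kappa|<d$. Then $V_m\le C_1V_{m-j}+C$. After $O(\log m)$ such steps the index is bounded, so $V_m\le Cm^{C}$.

Finally, a cube of side $R$ lies in a cube of side $2^m<2R$, and then $V(R)\le2^dV_m$.
\end{proof}

The function $w$ is non-decreasing and satisfies $w(RR')\le w(R)w(R')$. As $\kappa<\alpha$, it follows that
\begin{equation}\label{sumw}
\sum_{j\ge0}2^{-j\alpha}w(2^jR)\le Cw(R).
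\end{equation}
Put $v(r)=r^\theta w(r)\Lambda(r)$ for $r\ge1$, and $v(0)=1$.

\begin{lem}\label{lem5}
For every $i\ge1$ the following hold.

{\rm (a)} If $r=0$ or $r\ge1$, then $E\big[\#\{j\ge i:|x_j-x_i|\le r\}\,\big|\,\F_i\big]\le Cv(r)$.

{\rm (b)} If $\ell\ge1$, then given $\F_i$ the expected number of children of $x_i$ at distance at least $\ell$ from it is at most $C\ell^{-\alpha}w(\ell)$.
\end{lem}

\begin{proof}
Every ball centred at $x_i$ is a cube that meets $A_i$. By Proposition \ref{prop} and the Markov property,
\begin{equation}\label{vis}
E\Big[\sum_{n\ge i}\av{g_{A_n}}{B(x_i,R)}\,\Big|\,\F_i\Big]\le Cw(R)\qquad(R\ge1).
\end{equation}
Part (a) is trivial for $r=0$. For $r\ge1$ its left side equals $1+E[\sum_{n\ge i}q_{A_n}(B(x_i,r))\,|\,\F_i]$, and Lemma \ref{lem3}, (\ref{vis}) and (\ref{sumw}) apply.

For (b), let $n\ge i$. Given $\F_n$, the probability that $x_{n+1}$ is such a child is
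$$\sum_{|x-x_i|\ge\ell}g_{A_n}(x)p(x_i-x)\le C\sum_{j\ge1}(2^j\ell)^{-\alpha}\av{g_{A_n}}{B(x_i,2^j\ell)} .$$
Sum over $n$ and use (\ref{vis}) and (\ref{sumw}).
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm1}]
The bound on $E\,N(R)$ is Lemma \ref{lem5}(a) with $i=1$. By Markov's inequality and the Borel--Cantelli lemma, a.s.\ $N(2^k)\le k^2v(2^k)$ for all large $k$. Since $N$ is monotone, a.s.
\begin{equation}\label{asup}
N(R)\le Cv(R)\log^2R\qquad\mbox{for all large }R .
\end{equation}
Here $v(R)=R^{(D\vee\theta)+o(1)}$. Finally $\theta<d$ always, and $D<d$ when $\alpha<d+2$.
\end{proof}

The lower bounds will use the obvious implication
\begin{equation}\label{obv}
A_n\subset B(R)\ \Longrightarrow\ N(R)\ge n .
\end{equation}
They will also use the following consequence of Lemma \ref{lem5}(b):
\begin{equation}\label{edges}
E\,\#\{\mbox{edges of $A_n$ of length at least }\ell\}\le Cn\ell^{-\alpha}w(\ell)\qquad(\ell\ge1).
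\end{equation}

\subsection{Case $\alpha>\theta$}

In this case $v(r)=r^D\Lambda(r)$ for $r\ge1$, and the right side of (\ref{edges}) is $Cn\ell^{-D}$. The upper bound of Theorem \ref{thm2} follows from (\ref{asup}), so only the lower bounds remain.

\vskip2mm
{\bf 4.2.1.} {\it Proof of Theorem \ref{thm2} for $d=1$.}
\vskip2mm

Since $\alpha<3$, we have $D<1$. We may assume that $R$ is an integer. Let $\eta_2,\ldots,\eta_n$ be the lengths of the edges of $A_n$. By (\ref{edges}),
$$E\sum_{k=2}^n(\eta_k\wedge R)\le Cn\sum_{\ell=1}^R\ell^{-D}\le CnR^{1-D}.$$
If $A_n\not\subset B(R)$, then $\sum_k(\eta_k\wedge R)\ge R$. By (\ref{obv}), $P[N(R)<n]\le CnR^{-D}$.

If $\e R^D>1$, take $n=\lceil\e R^D\rceil$ to get $P[N(R)<\e R^D]\le C\e$. If $\e R^D\le1$, this event is empty. The almost sure bound follows from the Borel--Cantelli lemma with $R=2^k$ and $\e=k^{-2}$. \qed

\vskip2mm
{\bf 4.2.2.} {\it Birth times and links.}
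\vskip2mm

For $d\ge2$ the sum of all edge lengths is in general too crude a bound, and we follow single lines of descent. In this paragraph the walk is either transient, or recurrent with $d=2$. The condition $\alpha>\theta$ is not used until 4.2.3.

Fix $n\ge2$. We assign to each particle $x_k$ a {\it birth time} $t_k$, with $t_1=0$, and we define an exponent $\chi$, as follows:
\begin{equation}\label{clock}
\begin{array}{lll}
t_{k+1}-t_k=1/\capa(A_k),&\chi=1&\mbox{(transient walk)},\\[1mm]
t_{k+1}-t_k=n^{-1/3}+n^{2/3}g_{A_k}(x_{k+1})^2,&\chi=3/2&\mbox{(recurrent walk)}.
\end{array}
\end{equation}
In both cases $t_k$ is $\F_k$-measurable. A pair of indices $(i,k)$ is an $(\ell,r,s)$-{\it link} if the parent $x_j$ of $x_k$ satisfies
$$j\ge i,\qquad|x_j-x_i|\le r,\qquad|x_k-x_j|>\ell,\qquad t_k-t_j\le s .$$
Put $J=\lceil3\log_2n\rceil$. An $(\ell,r,s)$-{\it chain} is a sequence $i_0<\cdots<i_J\le n$ in which every consecutive pair is such a link.

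\begin{lem}\label{lem6}
There is a constant $c_0>0$ with the following property. Let $\ell,s>0$, and let $r=0$ or $r\ge1$. If $v(r)\ell^{-\alpha}s^\chi\le c_0$, then an $(\ell,r,s)$-chain exists with probability at most $n^{-2}$.
\end{lem}

\begin{proof}
Let $Z_j$ count the children $x_k$ of $x_j$ with $|x_k-x_j|>\ell$ and $t_k-t_j\le s$. We claim that
\begin{equation}\label{Z}
E[Z_j\,|\,\F_j]\le s^\chi P[|S_1|>\ell].
\end{equation}

In the transient case $t_{k+1}$ is $\F_k$-measurable and $g_{A_k}\le t_{k+1}-t_k$. By (\ref{glue}), given $\F_k$ with $k\ge j$, the probability that $x_{k+1}$ is counted in $Z_j$ is at most
$$(t_{k+1}-t_k)\,{\bf 1}(t_{k+1}-t_j\le s)\,P[|S_1|>\ell].$$
Summation over $k\ge j$ gives (\ref{Z}).

In the recurrent case $x_{k+1}$ can be counted only if $1\le k+1-j\le sn^{1/3}$ and $g_{A_k}(x_{k+1})\le s^{1/2}n^{-1/3}$. By (\ref{glue}), each of these values of $k$ contributes at most $s^{1/2}n^{-1/3}P[|S_1|>\ell]$. This again gives (\ref{Z}).

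By (\ref{Z}), {\bf P0} and Lemma \ref{lem5}(a), the expected number of links with first index $i$, given $\F_i$, is at most $Cv(r)\ell^{-\alpha}s^\chi$. This is at most $1/2$ if $c_0$ is small. The event that $(i,k)$ is a link belongs to $\F_k$. Successive conditioning therefore bounds the expected number of chains by $n2^{-J}\le n^{-2}$.
\end{proof}

A {\it line} is a finite sequence of particles of $A_n$, each a child of the preceding one. Its {\it duration} is the difference between the last and the first birth time. Its {\it span} is the distance between its last and first particle.

\vskip2mm
{\bf 4.2.3.} {\it Proof of Theorem \ref{thm2} for $d\ge2$.}
\vskip2mm

Put $\mu=\kappa/\chi$. If the walk is transient, then $\alpha<d$ and so $\kappa<1$. If it is recurrent, then $d=2$, $\theta=0$ and $\kappa=D=\alpha/2<3/2$. Thus $0<\mu<1$ in both cases.

Let $n$ be large and define
$$L=(4J)^{1/(1-\mu)},\qquad \ell_m=\tfrac12L^m,\qquad s_m=\frac{\ell_m^{\mu}}{(\log n)^{b_1}},\qquad \ell^*=n^{1/D}(\log n)^{b_2}.$$
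Here $b_1$ and $b_2$ are constants chosen so that
$$b_1\chi>1+D/(1-\mu),\qquad b_2\mu\ge b_1+3,\qquad b_2D\ge2 .$$
Let $m^*$ be the least $m$ with $\ell_m\ge\ell^*$. Then $m^*=O(\log n)$ and $\ell_{m^*+1}\le L^2\ell^*$. We first check that the following three events hold together with probability $1-O(\log^{-2}n)$.

\vskip1mm
(i) No edge of $A_n$ is longer than $\ell^*$.

(ii) $t_n\le s_{m^*}$.

(iii) For no $m\in\{0,\ldots,m^*\}$ is there an $(\ell_m,\ell_{m+1},s_m)$-chain.
\vskip1mm

For (i) use (\ref{edges}). For (ii) note that $s_{m^*}\ge n^{\mu/D}\log^3n$. In the transient case Lemma \ref{lem4}(a) and (\ref{vis}) give
\begin{equation}\label{Et}
E\,t_n\le Cw(R)+CnR^{-\theta}\qquad(R\ge1).
\end{equation}
With $R=n^{1/D}$ the right side is $Cn^{\mu/D}$, and Markov's inequality applies. In the recurrent case $\mu/D=2/3$. On the event (i) we have $\diam A_n\le n\ell^*$, so $t_n\le Cn^{2/3}\log^2n$ by Lemma \ref{lem4}(b). For (iii) use Lemma \ref{lem6}. It applies because, uniformly for $m\le m^*$,
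$$v(\ell_{m+1})\ell_m^{-\alpha}s_m^\chi=L^D\Lambda(\ell_{m+1})(\log n)^{-b_1\chi}\longrightarrow0\qquad(n\to\infty).$$

On the event (iii) we now prove the following statement for $0\le m\le m^*$, by induction on $m$:
\begin{equation}\label{ind}
\begin{array}{c}
\mbox{\it a line of duration at most $s_m$ with no edge longer than $\ell_m$}\\
\mbox{\it has span at most $\ell_{m+1}$.}
\end{array}
\end{equation}
For $m=0$ such a line is a single particle, since $\ell_0<1$.

Assume (\ref{ind}) for some $m<m^*$, and consider a line with no edge longer than $\ell_{m+1}$. Suppose first that its duration is at most $s_m$. Remove its edges longer than $\ell_m$. Each remaining stretch has span at most $\ell_{m+1}$ by (\ref{ind}). Hence the indices of the first particles of two successive stretches form an $(\ell_m,\ell_{m+1},s_m)$-link. By (iii) there are at most $J$ stretches. The line therefore has span at most $(2J-1)\ell_{m+1}$.

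Suppose next that its duration is at most $s_{m+1}=L^\mu s_m$. Group its particles according to their birth times into at most $L^\mu+1\le2L^\mu$ lines of duration at most $s_m$. Successive groups are joined by single edges. So the span is at most
$$2L^\mu\cdot2J\ell_{m+1}=L\ell_{m+1}=\ell_{m+2}.$$
This completes the induction.

When (i), (ii) and (iii) hold, (\ref{ind}) with $m=m^*$ applies to every line starting at the origin. Hence $A_n\subset B(L^2\ell^*)$. We have shown that for large $n$
$$P\big[A_n\not\subset B(n^{1/D}(\log n)^{C})\big]\le C\log^{-2}n .$$
The Borel--Cantelli lemma along $n=2^k$, together with (\ref{obv}) and the monotonicity of $N$, gives the lower bound of Theorem \ref{thm2}. \qed

\subsection{Case $\alpha\le\theta$}

Here $\theta>0$, so the walk is transient, and $w(R)=R^{o(1)}$. We prove Theorem \ref{thm3}.

\vskip2mm
{\bf 4.3.1.} {\it The upper limit.}
\vskip2mm

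By (\ref{vis}) with $i=1$, almost surely
$$\sum_{n\ge1}\frac{u_{A_n}(x)}{\capa(A_n)}<\infty\qquad\mbox{for every }x\in\Z^d .$$
Since $\capa(A_n)\le n$ and $u_{A_n}(x)$ is non-increasing in $n$, this forces $u_{A_n}(x)\to0$ for every $x$. Thus, for almost every realization of $A_\infty$, an independent walk hits $A_\infty$ with probability one from every starting point. By the Markov property it does so infinitely often. Hence $\sum_{x\in A_\infty}G(x)=\infty$, and {\bf P2} gives
$$\sum_{k\ge0}2^{-k\theta}N(2^k)=\infty\qquad\mbox{a.s.}$$
This is impossible if $N(R)\le R^\theta(\log R)^{-2}$ for all large $R$. Together with Theorem \ref{thm1}, it shows that the upper limit equals $\theta$.

\vskip2mm
{\bf 4.3.2.} {\it The lower limit.}
\vskip2mm

Fix $\e>0$, and use the birth times of the transient case in (\ref{clock}). The derivation of (\ref{Et}) used only transience. With $R=n^{1/\theta}$ it gives $E\,t_n\le n^{o(1)}$. Put $s=2^{-\alpha}c_0$. By this bound, (\ref{edges}), Lemma \ref{lem6} and the Borel--Cantelli lemma, the following hold a.s.\ for all large $n$ of the form $2^k$: we have $t_n\le n^\e$, no edge of $A_n$ is longer than $n^{1/\alpha+\e}$, and there is no $(\frac12,0,s)$-chain.

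By the last property, a line of duration at most $s$ has at most $J$ particles. So every line has at most $J(1+n^\e/s)$ particles, and $A_n\subset B(n^{1/\alpha+3\e})$ for large $n=2^k$. As $\e$ is arbitrary, (\ref{obv}) gives $\liminf\log N(R)/\log R\ge\alpha$. Theorem \ref{thm3} is proved. \qed

\section{Appendix}

(A) The first two bounds of {\bf P0} follow by summing (\ref{hyp}). For the third, the probability that one of the first $n$ steps exceeds $R$ is at most $Cn\psi(R)$. The steps truncated at $R$ are centred by symmetry, and Kolmogorov's inequality applies to them.

Let $\varphi(\xi)=\sum_xp(x)\cos(x\cdot\xi)$. Then
\begin{equation}\label{cf}
1-|\varphi(\xi)|\asymp1-\varphi(\xi)\asymp\psi(\pi/|\xi|)\qquad(\xi\in[-\pi,\pi]^d\setminus\{0\}).
\end{equation}
Indeed, for small $\xi$ the upper bound follows from {\bf P0}, and the lower bound follows from (\ref{hyp}) and
$$1-\varphi(\xi)\ge c\sum_{|x|\le1/(d|\xi|)}(x\cdot\xi)^2p(x).$$
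Away from the origin $|\varphi|<1$, because the support of $p$ contains all but finitely many sites. By the Chung--Fuchs criterion, (\ref{cf}) shows that the walk is transient exactly when $\theta>0$.

By (\ref{psi}) and (\ref{cf}), $|\varphi(\xi)|^n\le C\exp\{-c(\lambda_n|\xi|)^{\gamma/2}\}$, and $\varphi(\xi)^{2n}\ge c$ for $|\xi|\le c/\lambda_n$. Fourier inversion now gives
$$p^n(x)\le C\lambda_n^{-d},\qquad p^{2n}(0)\ge c\lambda_n^{-d},\qquad p^{2n}(0)-p^{2n}(x)\le C|x|^2\lambda_n^{-d-2}.$$
These bounds imply {\bf P1}. For $d=2$ and $\alpha\ge2$ we have $1-\varphi(\xi)\ge c|\xi|^2$, and so
$$a(x)=\frac1{(2\pi)^2}\int_{[-\pi,\pi]^2}\frac{1-\cos(x\cdot\xi)}{1-\varphi(\xi)}\,d\xi\le C\log(2+|x|),$$
as stated in {\bf P3}.

\vskip2mm
\noindent
(B) We prove the bound on $G$ in {\bf P2}. By {\bf P1}, $p^k(x)\le Ck^{-d/\gamma}$, and $d/\gamma>1$. It therefore suffices to show that $p^k(x)\le C|x|^{-d}$ for all $k\ge1$ and all large $|x|$. Summing the smaller of the two bounds over $k$ then gives $G(x)\le C|x|^{\gamma-d}$.

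By {\bf P1} we may assume that $\lambda_k<|x|$, that is, $k\psi(|x|)<1$. Fix an integer $j\ge2d/\gamma$ and put $\ell=|x|/(4j)$. The paths from $0$ to $x$ with a step longer than $\ell$ have total probability at most
$$k\max_{|y|>\ell}p(y)\le Ck|x|^{-d-\alpha}\le C|x|^{-d}.$$

Cut any other path at time $\lfloor k/2\rfloor$. One of its two parts has displacement at least $2j\ell$. As no step exceeds $\ell$, that part contains $j$ successive displacements, each larger than $\ell$. By {\bf P0}, the strong Markov property and (\ref{psi}), this has probability at most
$$(Ck\psi(\ell))^j\le C(\lambda_k/|x|)^{j\gamma/2}\le C(\lambda_k/|x|)^d.$$
Given that part, the other one has the required displacement with probability at most $C\lambda_k^{-d}$. The product of the two bounds is $C|x|^{-d}$.

\vskip2mm
\noindent
(C) For a transient walk, (\ref{g}) is immediate from the definitions. Let the walk be recurrent, with potential kernel $a$. Then $p*a$ is finite and $G_{\{0\}}(x,x)=2a(x)$ \cite[Sections 11, 13, 28 and 29]{S}. For $y_0\in A$, symmetry gives
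$$G_A(z,x)=G_A(x,z)\le G_A(x,x)\le2a(x-y_0).$$
Let $z\notin A$ and $z\ne y$. The sum $\sum_xG_A(z,x)p(y-x)$ equals $G_A(z,y)$ if $y\notin A$. If $y\in A$, it equals the probability that $S^z$ enters $A$ at $y$, and these probabilities add up to one. Dominated convergence as $|z|\to\infty$ yields (\ref{g}).

\end{document}
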